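\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Short Proof of the Phase Transition in the\\ Evolving Voter Model on Dense Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the evolving voter model on $G(n,\frac12)$, a disagreement along an edge leads to a change of opinion with probability $\beta/n$, and otherwise to a rewiring of the edge. Basu and Sly proved that for small $\beta$ the process stops after $O(n^2)$ steps, while for large $\beta$ it lasts for order $n^3$ steps and one opinion first becomes rare. We give a short, elementary proof of this theorem which covers the rewire-to-random and rewire-to-same models together. For large $\beta$ it consists of four one-step drift comparisons and one martingale estimate, and it uses no cuts, spectral gap or coupling with random walks. We also deduce their second theorem, that both opinions survive in the rewire-to-random model, from an exact identity. This shows that each opinion keeps a fraction at least $\frac12e^{-\beta}-o(1)$ of the vertices.
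\end{abstract}

\section{Introduction}
\label{s:intro}

In the voter model \cite{HL75}, the vertices of a fixed graph repeatedly copy the opinions of their neighbours. Holme and Newman \cite{HN06} let the graph respond to the opinions, by allowing a vertex to drop a neighbour it disagrees with and link to somebody else. Durrett et al.\ \cite{D12} examined two such models with two opinions on sparse random graphs. From simulations and approximations they predicted a transition from rapid splitting to prolonged disagreement as copying becomes more frequent.

Basu and Sly \cite{BS17} proved that there is such a transition on dense random graphs. The difficult half of their theorem is the prolonged disagreement. They show that the graph stays close to an Erd\H{o}s--R\'enyi graph in its large cuts, its degrees, its largest edge multiplicity and the distribution of multiplicities at every vertex. This gives a spectral gap, which is transferred to the opinions through a coupling with many independent random walks. Basak, Durrett and Zhang \cite{BDZ15} extended the other two results of \cite{BS17}, rapid splitting and survival of both opinions, to the rewire-to-random model with average degree a power of $n$, following the original arguments with better constants. Related dense models, in which edges are deleted or are switched on and off, are treated by Eichhorn, Hermann and Seiler \cite{EHS25} and by Athreya, den Hollander and R\"ollin \cite{AHR25}. We know of no proof of prolonged disagreement in the rewiring models other than the original one. The purpose of this paper is to give a much shorter one.

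\subsection{Main Results}

The models are defined in \S~\ref{s:def}. Write $\tau$ for the absorption time and $N_*(t)$ for the size of the smaller opinion class at time $t$, and put $\tau_*(\eps)=\inf\{t:N_*(t)\le\eps n\}$. An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$ with all other parameters fixed. The following is Theorem 1 of \cite{BS17}, with $n^2$ in place of $10n^2$ in part (i).

\begin{maintheorem}
\label{t:main}
Fix $\eps\in(0,\frac12)$. There are constants $0<\beta_0<\beta_*(\eps)<\infty$ for which both the rewire-to-random and the rewire-to-same model behave as follows.
\begin{enumerate}
\item[(i)] If $\beta<\beta_0$ and $\eta>0$, then w.h.p.\ $\tau\le n^2$ and $N_*(\tau)\ge(\frac12-\eta)n$.
\item[(ii)] If $\beta>\beta_*(\eps)$, then w.h.p.\ $\tau_*(\eps)\le\tau$, and
\[
\lim_{c\downarrow0}\liminf_{n\to\infty}\P[\tau>cn^3]=1 .
\]
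\end{enumerate}
\end{maintheorem}

The proof gives $\beta_0=\frac1{100}$ and $\beta_*(\eps)=O(\eps^{-25})$. Theorem 2 of \cite{BS17} is the next statement for some unspecified $\eps_*(\beta)>0$.

\begin{maintheorem}
\label{t:split}
In the rewire-to-random model, for every $\beta>0$ and every $0<\eps_*<\frac12e^{-\beta}$, we have $\tau<\tau_*(\eps_*)$ w.h.p.
\end{maintheorem}

\subsection{Model Definitions and Notation}
\label{s:def}

A state consists of a loopless multigraph on a set $V$ of $n$ vertices and a vector of opinions $\sigma\in\{0,1\}^V$. Let $A_{uv}$ be the number of edges joining $u$ and $v$, and let $A_v=(A_{vw})_{w\in V}$. The degree of $v$ and its set of neighbours are
\[
D_v=\sum_wA_{vw},\qquad \Gamma_v=\{w:A_{vw}\ge1\}.
\]
An edge is \emph{disagreeing} if its ends hold different opinions. There are $X$ such edges, of which $X_v$ meet $v$. Let $C_v=\{w:\sigma_w=\sigma_v\}$, let $N_i$ count the vertices of opinion $i$, and let $N_*=N_0\wedge N_1$. We write $A_{uv}(t)$, $\sigma(t)$ and so on when the time matters, and $(\cf_t)$ for the natural filtration.

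\smallskip
{\bf Transition probabilities:} In each step a uniformly random disagreeing edge is selected, and a fair coin makes one of its ends $u$ the \emph{root}. With probability $\beta/n$ the root changes its opinion (a \emph{voter step}). Otherwise the other end of the edge is moved to a random \emph{target} (a \emph{rewiring step}). The target is uniform on $V\setminus\{u\}$ in the \emph{rewire-to-random} model, and uniform on $C_u\setminus\{u\}$ in the \emph{rewire-to-same} model. The chain is frozen from the first time $\tau$ at which $X=0$ or, in the rewire-to-same model, $N_*\le1$. The number $m$ of edges never changes.

\smallskip
{\bf Initial condition:} The initial graph is $G(n,\frac12)$, and the initial opinions are independent fair bits, independent of the graph. By Hoeffding's inequality, w.h.p.
\begin{equation}
\label{e:init}
|m-\tfrac14n^2|\le n^{3/2}\qquad\text{and}\qquad|\Gamma_u(0)\cap\Gamma_v(0)|\ge\tfrac15n\quad\text{for all }u,v .
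\end{equation}
From now on the initial graph is a fixed simple graph satisfying \eqref{e:init}, while the initial opinions remain random. Our estimates are uniform over such graphs, and $n$ is always large in terms of the other parameters. In particular $n^2/5\le m\le n^2/3$.

The rewiring rule enters the proof of Theorem \ref{t:main} only through the following two properties.

\begin{observation}
\label{o:target}
In a rewiring step of either model with root $u$, each vertex of $C_u\setminus\{u\}$ is the target with probability at least $1/n$. If $N_*>\eps n$, then each vertex is the target with probability at most $2/(\eps n)$.
\end{observation}

The only outside results we need are the Chernoff--Hoeffding bounds and Doob's maximal inequalities. We also apply Chernoff bounds to the number of occurrences in a sequence of adapted events whose conditional probabilities are all at most, or all at least, a given value. Such a count is stochastically comparable to a binomial variable.

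\subsection{Outline of the proof}

Part (i) follows by counting disagreeing edges. For part (ii) we show that two kinds of regularity sustain each other for as long as $N_*>\eps n$.

Suppose that every neighbourhood holds the two opinions in roughly their overall proportions. Then every vertex keeps losing and receiving edges. A comparison of one-step probabilities shows that degrees stay $O(n)$, multiplicities stay small, and any two vertices keep order $n$ common neighbours. The resulting bounds do not depend on $\beta$.

Conversely, suppose that the graph has these properties. Common neighbours make the averaging performed by voter steps a contraction, by a factor $e^{-c\beta\delta}$ over $\delta n^2$ steps. The rewiring during those steps perturbs the average opinion in a neighbourhood by $O(\beta\delta^2+\delta)$, and the noise is negligible because multiplicities are small. With $\delta=\beta^{-2/3}$ and $\beta$ large, all neighbourhoods therefore stay balanced.

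From \cite{BS17} we take the idea of the proof of (i), the lazy time change, and the plan of stopping when one of a list of properties fails and of treating the graph as frozen over short windows. The savings come from a different list, in which each property concerns only one or two vertices, from the correction term in Lemma \ref{l:mult}, and from replacing the coupling by the identity \eqref{e:duhamel}. That identity is a discrete Duhamel formula, and can be read as a linear form of the classical voter model duality \cite{HL75}. A lower bound on common neighbourhoods appears in \cite{AHR25} as a hypothesis on the initial graph. Lemma \ref{l:contract} is Dobrushin's contraction estimate \cite{Dob56}, and Lemma \ref{l:drift} is a standard drift bound in the manner of Hajek \cite{Haj82}. We include their proofs.

\smallskip
{\bf Organisation of the paper:} Theorem \ref{t:main}(i) is proved in \S~\ref{s:small}. In \S~\ref{s:stop} we reduce part (ii) to a statement about one stopping time. The two implications above are the subjects of \S~\ref{s:graph} and \S~\ref{s:opinion}. Theorem \ref{t:split} is proved in \S~\ref{s:split}, and \S~\ref{s:open} lists some remaining questions.

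\section{Rapid absorption for small $\beta$}
\label{s:small}

We begin with a random walk estimate that is used in all three proofs.

\begin{lemma}
\label{l:walk}
For $0<\eps<\frac12$ and $t\ge0$,
\begin{equation}
\label{e:walk}
\P[\tau_*(\eps)\le t]\le\frac{n/4+\beta t/n}{(\frac12-\eps)^2n^2}.
\end{equation}
Moreover, if $\beta>0$ then $\tau\le n^6$ w.h.p.
\end{lemma}

\begin{proof}
A disagreeing edge has one end of each opinion, so a voter step changes $N_1$ by $\pm1$ with equal probabilities. Thus $M_t=N_1(t)-n/2$ is a martingale, and $\E M_t^2$ equals $n/4$ plus the expected number of voter steps up to time $t$. Before $\tau$, the conditional probability of a voter step lies between $\beta/n^3$ and $\beta/n$. (The crude lower bound is chosen so that it also covers the lazy chain of \S~\ref{s:stop}.) The upper bound and Doob's inequality give \eqref{e:walk}. The lower bound and $M_t^2\le n^2/4$ give $\E\tau\le n^5/(4\beta)$, and Markov's inequality finishes the proof.
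\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Let $\beta<\frac1{100}$. We may assume $\eta\le\frac1{10}$. Put $\tau_0=\tau\wedge\tau_*(\frac12-\eta)$. By Observation \ref{o:target}, a step taken before $\tau_0$ has a given vertex as its target with probability at most $5/n$. It is a rewiring that lowers $X$ by one with probability at least
\[
\Bigl(1-\frac\beta n\Bigr)\frac{(N_0-1)+(N_1-1)}{2n}\ge0.49 .
\]
By Chernoff bounds, outside an event of probability $o(1)$, if $\tau_0>n^2$ then among the first $n^2$ steps
\begin{itemize}
\item no vertex is the target more than $6n$ times, so that all degrees stay at most $7n$;
\item at most $n/70$ are voter steps;
\item at least $0.45n^2$ are rewirings that lower $X$.
\end{itemize}
A rewiring never raises $X$, and a voter step raises it by at most the degree of the root. So these three statements would give $X(n^2)\le(\frac13+\frac1{10}-0.45)n^2<0$. Hence $\tau_0\le n^2$ w.h.p. By \eqref{e:walk}, $\tau_*(\frac12-\eta)>n^2$ w.h.p., and therefore $\tau\le n^2<\tau_*(\frac12-\eta)$ w.h.p.
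\end{proof}

\section{Large $\beta$: The stopping time}
\label{s:stop}

\subsection{A time change}

In this section and the next two we work with the \emph{lazy chain}. It selects an edge and a root uniformly from all $2m$ possibilities. If the edge is disagreeing it proceeds as before, and otherwise it stays put. Erasing the idle steps recovers the original chain, so $\P[\tau_*(\eps)\le\tau]$ is the same for both. Before $\tau$ a voter step has conditional probability $\beta X/(mn)\in[\beta/n^3,\beta/n]$, so Lemma \ref{l:walk} holds for the lazy chain too.

\subsection{Five conditions}

{\bf Parameters:} Given $\eps\in(0,\frac12)$, set
\[
K=\frac{32}{\eps^2},\qquad a=\frac{\eps}{100K},\qquad b=\frac{(\eps a)^2}{512},\qquad\delta=\beta^{-2/3}.
\]
Since $\beta\delta=\beta^{1/3}$ and $\beta\delta^2=\beta^{-1/3}$, we can choose $\beta_*(\eps)\ge4/\eps$ so that all $\beta>\beta_*(\eps)$ satisfy
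\begin{equation}
\label{e:beta}
2Ke^{-b\beta\delta}+140K^2\beta\delta^2+(14K+2)\delta\le\tfrac12\eps a .
\end{equation}
A large constant multiple of $\eps^{-25}$ will do. We fix $\beta>\beta_*(\eps)$ until the end of \S~\ref{s:opinion}.

Write $p=N_1/n$, let $\one$ be the all-ones vector, and let $\ip fg=\sum_wf_wg_w$. Consider the following conditions on a state, each required for all $v$ and all $u\ne v$.
\begin{enumerate}
\item[(G1)] $D_v\le Kn$.
\item[(G2)] $A_{uv}\le n^{1/4}$.
\item[(G3)] $|\Gamma_v|\ge an$.
\item[(G4)] $|\Gamma_u\cap\Gamma_v|\ge bn$.
\item[(G5)] $|\ip g{\sigma-p\one}|\le\frac12\eps an$, both for $g=A_v$ and for $g=\one_{\Gamma_v}$.
\end{enumerate}
Let $\zeta$ be the first time at which $N_*\le\eps n$ or one of these conditions fails.

Before $\zeta$, both vectors $g$ in (G5) have $\|g\|_1\ge an$ by (G3). Each opinion class therefore has $g$-weight at least $\eps\|g\|_1-\frac12\eps an\ge\frac12\eps\|g\|_1$. Consequently, at all times $t<\zeta$ and for all $u,v$,
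\begin{equation}
\label{e:balance}
X_v\ge\tfrac12\eps D_v\ge\tfrac12\eps an,\qquad X\ge\tfrac12\eps m\ge\tfrac1{10}\eps n^2,\qquad|\Gamma_v\cap C_u|\ge\tfrac12\eps an .
\end{equation}
No state visited before $\zeta$ is absorbing, so $\zeta\le\tau$.

\begin{theorem}
\label{t:stop}
In the lazy chain of either model, $\zeta=\tau_*(\eps)$ w.h.p.
\end{theorem}

This is proved in \S~\ref{s:graph} and \S~\ref{s:opinion}. We first check that it is all we need.

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Since $\zeta\le\tau$, Theorem \ref{t:stop} gives $\tau_*(\eps)\le\tau$ w.h.p.\ in the lazy chain, and hence in the original chain. For the original chain, \eqref{e:walk} now yields
\[
\P[\tau\le cn^3]\le\P[\tau<\tau_*(\eps)]+\P[\tau_*(\eps)\le cn^3]\le\frac{\beta c}{(\frac12-\eps)^2}+o(1).\qedhere
\]
\end{proof}

We say that a condition \emph{persists} if the probability that $\zeta\le n^6$ and the condition fails at time $\zeta$ tends to $0$. We shall show that all five conditions persist.

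\section{Estimates for the graph}
\label{s:graph}

Conditions (G1)--(G4) are all handled by the next lemma.

\begin{lemma}
\label{l:drift}
Let $(Z_t)$ be an adapted process whose increments $\Delta_t=Z_{t+1}-Z_t$ satisfy $|\Delta_t|\le1$. Let $S$ be a stopping time, $\ell\in\mathbb R$, $k\ge1$ and $0<\lambda\le1$. Suppose that
\begin{equation}
\label{e:drift}
\E[\Delta_t\mid\cf_t]\le-\lambda\,\E[\Delta_t^2\mid\cf_t]\qquad\text{on }\{t<S,\ Z_t>\ell\}.
\end{equation}
Then $\P[Z_0\le\ell,\text{ and }Z_t\ge\ell+k\text{ for some }t\le S\wedge n^6]\le n^6e^{-\lambda(k-1)}$.
\end{lemma}

\begin{proof}
Fix $s\ge1$, and stop the process $(e^{\lambda Z_t})_{t\ge s}$ as soon as $Z_t\le\ell$ or $t\ge S$. This gives a supermartingale, by \eqref{e:drift} and the inequality $e^x\le1+x+x^2$ for $|x|\le1$. So the probability that $Z_s\le\ell+1$ and the stopped process reaches $e^{\lambda(\ell+k)}$ is at most $e^{-\lambda(k-1)}$. On the event in the lemma this happens for some $s\le n^6$: take $s-1$ to be the last time before $t$ at which $Z\le\ell$. Now sum over $s$.
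\end{proof}

Define the \emph{rate} of a transition of the lazy chain to be $2m$ times its conditional probability. By Observation \ref{o:target}, before $\zeta$ each disagreeing edge $uz$, with $u$ as the root, contributes the following rates.
\begin{itemize}
\item The root $u$ changes its opinion at rate $\beta/n$.
\item The edge is moved away from $z$ at a rate between $\frac12$ and $1$.
\item The edge is rewired to a given target $w$ at rate at most $2/(\eps n)$. If $w\in C_u\setminus\{u\}$, this rate is at least $1/(2n)$.
\end{itemize}

In each of the four proofs below we exhibit a process $Z$ with increments in $\{-1,0,1\}$, a level $\ell\ge Z_0$ and a number $k\ge\frac12n^{1/4}$, such that a failure of the condition at a given vertex or pair forces $Z\ge\ell+k$. We then check that
\begin{equation}
\label{e:twice}
\text{on $\{t<\zeta,\ Z_t>\ell\}$, the rate of decrease of $Z$ is at least twice its rate of increase.}
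\end{equation}
This is \eqref{e:drift} with $\lambda=\frac13$ and $S=\zeta$. Lemma \ref{l:drift} and a union bound over at most $n^2$ vertices or pairs then show that the condition persists. In each case $Z_0\le\ell$ holds because the initial graph is simple and satisfies \eqref{e:init}.

\subsection{Degrees and multiplicities}

\begin{lemma}
\label{l:deg}
Condition {\rm(G1)} persists.
\end{lemma}

\begin{proof}
Take $Z=D_v$ and $\ell=k=Kn/2$. The degree rises only if $v$ is the target, which has rate at most $2m\cdot2/(\eps n)\le2n/\eps$. When $D_v>\ell$, by \eqref{e:balance} it falls at rate at least $X_v/2\ge\eps D_v/4\ge\eps Kn/8=4n/\eps$. This proves \eqref{e:twice}.
\end{proof}

The multiplicity $A_{uv}$ cannot fall while $u$ and $v$ agree. However, the disagreeing edges that could be rewired to join $u$ and $v$ are the same edges that can end their agreement, and for large $\beta$ the second outcome is the more likely one. So we count agreement as one extra edge.

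\begin{lemma}
\label{l:mult}
Condition {\rm(G2)} persists.
\end{lemma}

\begin{proof}
Take $Z=A_{uv}+1_{\{\sigma_u=\sigma_v\}}$ and $\ell=k=\frac12n^{1/4}$. A step changes at most one of the two summands. With $x=X_u+X_v$, the first summand rises at rate at most $2x/(\eps n)$, and the second switches its value at rate exactly $\beta x/n$.

If $\sigma_u=\sigma_v$, a switch lowers $Z$, and \eqref{e:twice} holds because $\beta\ge4/\eps$. If $\sigma_u\ne\sigma_v$, then $Z$ rises at rate at most $2K(2/\eps+\beta)$ by (G1). All the edges joining $u$ and $v$ are now disagreeing, and each has two possible roots, so $Z$ falls at rate at least $A_{uv}=Z>\frac12n^{1/4}$. This gives \eqref{e:twice} for large $n$.
\end{proof}

\subsection{Neighbours and common neighbours}

Call an edge \emph{single} if no other edge has the same two ends.

\begin{lemma}
\label{l:nbr}
Condition {\rm(G3)} persists.
\end{lemma}

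\begin{proof}
Take $Z=-|\Gamma_v|$, $\ell=-2an$ and $k=an$, and suppose that $|\Gamma_v|<2an$. For $|\Gamma_v|$ to fall, a single edge at $v$ has to move. This has rate at most $2|\Gamma_v|\le4an$.

On the other hand, $|\Gamma_v|$ rises whenever a root $w\in C_v\setminus(\Gamma_v\cup\{v\})$ rewires an edge to the target $v$. Every disagreeing edge has exactly one end in $C_v$, so $\sum_{w\in C_v}X_w=X$. By (G1), the vertices of $\Gamma_v\cup\{v\}$ contribute at most $3an\cdot Kn$ to this sum. By \eqref{e:balance}, the rate at which $|\Gamma_v|$ rises is therefore at least
\[
\frac{X-3aKn^2}{2n}\ge\frac{10aKn^2-3aKn^2}{2n}\ge8an .\qedhere
\]
\end{proof}

\begin{lemma}
\label{l:common}
Condition {\rm(G4)} persists.
\end{lemma}

\begin{proof}
Let $Y=|\Gamma_u\cap\Gamma_v|$. Deleting an edge destroys at most one common neighbour and inserting an edge creates at most one, so $Y$ changes by at most one in a step. Take $Z=-Y$, $\ell=-2bn$ and $k=bn$, and suppose that $Y<2bn$. Then $Y+1\le\frac14\eps an$.

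For $Y$ to fall, a single edge joining a common neighbour to $u$ or $v$ has to move. There are at most $2Y$ such edges, so this has rate at most $4Y\le8bn$.

At least $X_u-Y$ of the disagreeing edges at $u$ are not of this kind. If one of them is rewired with root $u$ to a target in $(\Gamma_v\cap C_u)\setminus(\Gamma_u\cup\{u\})$, then $Y$ rises. By \eqref{e:balance}, this has rate at least
\[
\frac{(X_u-Y)(|\Gamma_v\cap C_u|-Y-1)}{2n}\ge\frac{(\eps an/4)^2}{2n}=16bn .\qedhere
\]
\end{proof}

\section{Estimates for the opinions}
\label{s:opinion}

\subsection{The averaging matrix}

Put $\theta=\beta/(2mn)$, so that $\beta/n^3\le\theta\le5\beta/(2n^3)$. Let $Q_t$ be the matrix with off-diagonal entries $\theta A_{vw}(t)$ and diagonal entries $1-\theta D_v(t)$. Since $\theta D_v\le\beta/(2n)\le1$, it is a symmetric stochastic matrix. Hence it preserves the sum of the entries of a vector, and it increases neither $\|\cdot\|_1$ nor $\|\cdot\|_\infty$. For $t<\zeta$, a vertex $v$ changes its opinion in the next step with probability $\theta X_v(t)$. Its expected change is thus $\theta\sum_wA_{vw}(\sigma_w-\sigma_v)$, that is,
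\begin{equation}
\label{e:mean}
\E[\sigma(t+1)\mid\cf_t]=Q_t\sigma(t)\qquad\text{on }\{t<\zeta\}.
\end{equation}

\begin{lemma}
\label{l:contract}
If $t<\zeta$ and $\ip f\one=0$, then $\|Q_tf\|_1\le(1-b\beta/n^2)\|f\|_1$.
\end{lemma}

\begin{proof}
Let $e_u$ denote the coordinate vectors. For $u\ne v$, condition (G4) gives
\[
\|Q_t(e_u-e_v)\|_1=2-2\sum_w\min\{Q_t(w,u),Q_t(w,v)\}\le2(1-\theta bn)\le2(1-b\beta/n^2).
\]
A vector $f$ with sum zero is a combination of vectors $e_u-e_v$ with nonnegative coefficients adding up to $\frac12\|f\|_1$. The lemma follows by the triangle inequality.
\end{proof}

Next we show that the graph changes little within $T=\lceil\delta n^2\rceil$ steps. Note that $T\le n^2$ and $T\le2\delta n^2$.

\begin{lemma}
\label{l:slow}
W.h.p., for all vertices $w$ and all times $s\le r\le\zeta\wedge n^6$ with $r-s\le T$,
\begin{equation}
\label{e:slow}
\|A_w(r)-A_w(s)\|_1\le14K\delta n .
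\end{equation}
\end{lemma}

\begin{proof}
A step changes $A_w$ only if the selected edge meets $w$ or the target is $w$, and then by at most $2$ in $\|\cdot\|_1$. Before $\zeta$ this has conditional probability at most $Kn/m+2/(\eps n)\le6K/n$. By a Chernoff bound, the probability of more than $7K\delta n$ such steps between times $s$ and $(s+T)\wedge\zeta$ is exponentially small in $n$. Sum over $w$ and $s$.
\end{proof}

\subsection{Neighbourhoods stay balanced}

\begin{lemma}
\label{l:balance}
Condition {\rm(G5)} persists.
\end{lemma}

\begin{proof}
Fix a deterministic time $t\le n^6$, a vertex $v$, and one of the two choices $g=A_v$, $g=\one_{\Gamma_v}$. We show that if $t\le\zeta$ and the event of Lemma \ref{l:slow} occurs, then the inequality in (G5) holds at time $t$, outside an event of probability $O(e^{-\delta n^{1/4}})$. A union bound over $t$, $v$ and $g$ then proves the lemma.

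Let $s=\max\{t-T,0\}$, and define the $\cf_s$-measurable vectors
\[
f=g(s)-\frac{\|g(s)\|_1}{n}\one,\qquad f_r=Q_s^{\,t-r}f\quad(s\le r\le t).
\]
They all have sum zero, and $\ip f{\sigma(t)}=\ip{g(s)}{\sigma(t)-p(t)\one}$. If $s<\zeta$, then (G1) and (G2) give
\begin{equation}
\label{e:norms}
\|f_r\|_1\le\|f\|_1\le2Kn,\qquad\|f_r\|_\infty\le\|f\|_\infty\le n^{1/4}.
\end{equation}
By the symmetry of $Q_s$ we have $\ip{f_r}{\sigma(r)}=\ip{f_{r+1}}{Q_s\sigma(r)}$. Summing the increments of $\ip{f_r}{\sigma(r)}$ therefore gives
\begin{equation}
\label{e:duhamel}
\ip f{\sigma(t)}=\ip{f_s}{\sigma(s)}+\sum_{r=s}^{t-1}\ip{f_{r+1}}{(Q_r-Q_s)\sigma(r)}+\sum_{r=s}^{t-1}\ip{f_{r+1}}{\sigma(r+1)-Q_r\sigma(r)} .
\end{equation}
We bound the three terms on the event $\{t\le\zeta\}$. On this event $s<\zeta$, unless $s=t=0$, in which case both sums are empty.

\smallskip
\emph{The initial term.} If $s>0$, then $t-s=T$, and Lemma \ref{l:contract} gives
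\[
|\ip{f_s}{\sigma(s)}|\le\|f_s\|_1\le2Ke^{-b\beta\delta}n .
\]
If $s=0$, then $f_s$ is a deterministic vector with sum zero and entries in $[-1,1]$, and $\sigma(0)$ consists of independent fair bits. By Hoeffding's inequality, $|\ip{f_s}{\sigma(s)}|\le\delta n$ except with probability $2e^{-2\delta^2n}$.

\smallskip
\emph{The rewiring term.} The entry of $(Q_r-Q_s)\sigma(r)$ at $w$ is
\[
\theta\sum_z\bigl(A_{wz}(r)-A_{wz}(s)\bigr)\bigl(\sigma_z(r)-\sigma_w(r)\bigr),
\]
which is at most $14K\delta n\theta$ in absolute value by \eqref{e:slow}. By \eqref{e:norms}, the first sum in \eqref{e:duhamel} is then at most $T\cdot2Kn\cdot14K\delta n\theta\le140K^2\beta\delta^2n$ in absolute value.

\smallskip
\emph{The noise term.} For $s\le r<t$, let $\xi_r=1_{\{r<\zeta\}}\ip{f_{r+1}}{\sigma(r+1)-\sigma(r)}$. By \eqref{e:mean}, on $\{t\le\zeta\}$ the second sum in \eqref{e:duhamel} equals
\[
M=\sum_{r=s}^{t-1}\bigl(\xi_r-\E[\xi_r\mid\cf_r]\bigr).
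\]
The variable $\xi_r$ vanishes unless the step is a voter step, and $|\xi_r|\le n^{1/4}$ by \eqref{e:norms}. So $\E[\xi_r^2\mid\cf_r]\le\beta n^{-1/2}$. For $\lambda=\pm n^{-3/4}$, the inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
\[
\E[e^{\lambda\xi_r}\mid\cf_r]\le\exp\bigl(\lambda\E[\xi_r\mid\cf_r]+\beta/n^2\bigr).
\]
There are at most $n^2$ terms, so $\E e^{\lambda M}\le e^\beta$. Hence $|M|\le\delta n$ except with probability $2e^{\beta-\delta n^{1/4}}$.

\smallskip
Finally, for either choice of $g$ we have $\|g(t)-g(s)\|_1\le\|A_v(t)-A_v(s)\|_1\le14K\delta n$. Adding this to the three bounds above and using \eqref{e:beta}, we obtain
\[
|\ip{g(t)}{\sigma(t)-p(t)\one}|\le\bigl(2Ke^{-b\beta\delta}+140K^2\beta\delta^2+(14K+2)\delta\bigr)n\le\tfrac12\eps an .\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{t:stop}]
By Lemma \ref{l:walk}, $\zeta\le\tau\le n^6$ w.h.p. By Lemmas \ref{l:deg}--\ref{l:common} and \ref{l:balance}, w.h.p.\ all of (G1)--(G5) hold at time $\zeta$. The definition of $\zeta$ then forces $N_*(\zeta)\le\eps n$, so that $\zeta=\tau_*(\eps)$.
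\end{proof}

\section{Both opinions survive under rewire-to-random}
\label{s:split}

We return to the original rewire-to-random chain, with any fixed $\beta>0$. A vertex changes its opinion and loses edges with probabilities that are both proportional to its number of disagreeing edges. If we weight its opinion by a suitable exponential of its degree, the two effects cancel.

Let $q\in(0,1)$ be the solution of
\begin{equation}
\label{e:q}
(n-2)(q^{-1}-1)+2(1-q)=\frac{2\beta(n-1)}{n-\beta}.
\end{equation}
It exists and is unique, since the left side decreases from $\infty$ to $0$ on $(0,1]$. The left side lies between $n(1-q)$ and $n(1-q)/q$, so $1-q=(2\beta+o(1))/n$. Put
\[
\psi_v=(2\sigma_v-1)q^{D_v},\qquad\rho=\frac{1-\beta/n}{n-1},\qquad\kappa=\rho(1-q)=\frac{2\beta+o(1)}{n^2}.
\]

\begin{lemma}
\label{l:eigen}
For every vertex $v$, on $\{t<\tau\}$ we have $\E[\psi_v(t+1)\mid\cf_t]=(1-\kappa)\psi_v(t)$.
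\end{lemma}

\begin{proof}
Let $\pi=X_v/(2X)$. This is the probability that $v$ is the root, and also the probability that $v$ is the other end of the selected edge. So $v$ changes its opinion with probability $\pi\beta/n$, its degree falls by one with probability $\pi(n-2)\rho$, and its degree rises by one with probability $(1-2\pi)\rho$. These events multiply $\psi_v$ by $-1$, $q^{-1}$ and $q$ respectively. The expected change of $\psi_v$ is therefore $\psi_v$ times
\[
\pi\Bigl[-\frac{2\beta}n+\rho(n-2)(q^{-1}-1)+2\rho(1-q)\Bigr]-\rho(1-q),
\]
and the bracket vanishes by \eqref{e:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
Choose $\eta>0$ with $\eps_*+2\eta<\frac12e^{-\beta}$, and let $Z=\frac12\sum_v\psi_v$. A voter step changes $Z$ by at most $1$, and a rewiring step changes it by at most $1-q$. Its increments $\Delta_t$ thus satisfy $\E[\Delta_t^2\mid\cf_t]\le\beta/n+(1-q)^2\le2\beta/n$. On $\{t<\tau,\ Z_t>\eta n\}$, Lemma \ref{l:eigen} gives
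\[
\E[\Delta_t\mid\cf_t]=-\kappa Z_t\le-\frac{\beta\eta}n\le-\frac\eta2\,\E[\Delta_t^2\mid\cf_t].
\]
The same argument applies to $-Z$. Also $|Z_0|\le\eta n$ w.h.p., because $Z_0$ has mean zero and variance at most $n/4$. Apply Lemma \ref{l:drift} to $\pm Z$ with $S=\tau$, $\ell=k=\eta n$ and $\lambda=\eta/2$. Together with Lemma \ref{l:walk}, it shows that w.h.p.\ $\tau\le n^6$ and $|Z_t|\le2\eta n$ for all $t\le\tau$. On this event, at all times $t\le\tau$ and for $i=0,1$, the convexity of $x\mapsto q^x$ and \eqref{e:init} give
\[
N_i\ge\sum_{v:\sigma_v=i}q^{D_v}\ge\frac12\sum_vq^{D_v}-|Z|\ge\frac n2\,q^{2m/n}-2\eta n=\bigl(\tfrac12e^{-\beta}-2\eta+o(1)\bigr)n>\eps_*n .\qedhere
\]
\end{proof}

\section{Remaining Questions}
\label{s:open}

\begin{itemize}
\item {\bf How small does the minority become?} In the rewire-to-random model, Theorems \ref{t:main} and \ref{t:split} place $\min_tN_*(t)/n$ between $\frac12e^{-\beta}-o(1)$ and $O(\beta^{-1/25})$ w.h.p. We have not tried to optimise the exponent, and we do not know the true order as $\beta\to\infty$.
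\item {\bf The questions of Basu and Sly.} Our arguments do not decide whether the transition in $\beta$ is sharp, or whether Theorem \ref{t:split} has an analogue for the rewire-to-same model. Lemma \ref{l:eigen} fails for that model, because the chance of being the target depends on the opinion of the vertex.
\end{itemize}

\end{document}
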